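\documentclass[pra,aps,amsmath,amssymb]{revtex4}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\clj}{\mathcal{J}}
\newcommand{\cle}{\mathcal{E}}
\newcommand{\bro}{\boldsymbol{\rho}}
\newcommand{\bsg}{\boldsymbol{\sigma}}
\newcommand{\bta}{\boldsymbol{\tau}}
\newcommand{\bze}{\boldsymbol{\zeta}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\bdl}{\boldsymbol{\xi}}
\newcommand{\pim}{\mathsf{\Pi}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rmc}{\mathrm{C}}
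\newcommand{\wrc}{\widetilde{\mathrm{C}}}
\newcommand{\weta}{\widetilde{\eta}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}

\title{Optimal contraction of coherence $\alpha$-quantifiers in the measurement process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ideal L\"{u}ders measurement removes all the coherence between
eigenspaces of the measured observable. An apparatus with overlapping
pointer states removes only a part of it. Coherence quantifiers built
on the Tsallis $\alpha$-divergences are known not to grow in such a
process. In this paper, we find by what factor they must fall. Let
$\gamma$ be the largest overlap of two pointer states. For two
outcomes, the optimal factor is $\gamma^{2}$ when $0<\alpha\leq1$ and
$\gamma^{2/\alpha}$ when $1\leq\alpha\leq2$. For $1<\alpha<2$, the
value $\gamma^{2/\alpha}$ remains exact for any number of outcomes,
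provided that $\gamma$ is below a threshold inverse polynomial in this
number. For $\alpha=2$, no threshold is needed. Examples show that the
restrictions on $\alpha$ and $\gamma$ cannot be dropped. For all
$\alpha\in(0;2]$ and all pointer states, the factor is bounded through
the failure probability of their unambiguous identification. None of
the results depends on the degeneracies, so that an entangled reference
system is allowed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Quantum coherence is now treated as a resource that can be quantified,
transformed and spent \cite{bcp14,sap17}. It is always defined relative
to some observable. When the observable is degenerate, the relevant
superpositions are those between different eigenspaces
\cite{aberg06,bkb19}. These are just the superpositions that disappear
under the L\"{u}ders reduction rule \cite{luders51}. The measurement
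process is therefore a natural setting for comparing coherence
quantifiers \cite{yao17}.

Rastegin defined a family of quantifiers through the Tsallis
$\alpha$-divergences \cite{rast16} and extended it to the L\"{u}ders
picture \cite{rast18}. For $\alpha\in(0;2]$, these quantifiers are
convex and monotone under incoherent operations, and they obey a
weighted inequality under selective operations. The authors of
\cite{zy18} found a modification that obeys the usual unweighted
inequality. The degenerate case was developed further in
\cite{li18,xsf20}. All these results say that coherence does not
increase. They do not say how much of it is lost when a measurement is
not ideal.

Quantitative answers are available for $\alpha=1$, that is, for the
relative entropy of coherence. Strict contraction in the presence of a
reference system was studied in \cite{gr22}, and recent bounds for
general channels are given in \cite{gg26}. For qubit dephasing with a
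reference system, a contraction inequality was proved in \cite{wilde26}
by an expansion in even powers. We do not claim the case of two
outcomes at $\alpha=1$ as new. Duality relations connect the relative
entropy and the $\ell_{1}$-norm of coherence with the
distinguishability of pointer states \cite{bera15,bagan16}. For
$\alpha\neq1$, contraction has been examined for classical R\'{e}nyi
divergences \cite{veg26}. The coherence $\alpha$-quantifiers pose a
different problem, since the closest incoherent state changes during
the measurement and need not commute with the dephased state. For these
quantifiers, we are not aware of any contraction factor better than the
one given by convexity.

In this work, the monotonicity of \cite{rast18,xsf20} is strengthened
to the inequality
\begin{equation}
\rmc_{\alpha}(\text{output})\leq
\gamma^{2/\max\{1,\alpha\}}\,\rmc_{\alpha}(\text{input})
\, , \label{law}
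\end{equation}
where $\gamma$ is the largest overlap of two pointer states. The factor
in (\ref{law}) can never be lowered. We prove (\ref{law}) for two
outcomes and all $\alpha\in(0;2]$. For any number of outcomes, we prove
it at $\alpha=2$, and at $1<\alpha<2$ when the measurement is
sufficiently sharp. In all the remaining cases, it holds with
$\gamma^{2}$ replaced by a failure probability of unambiguous
identification.

The paper proceeds as follows. Section \ref{sec2} fixes the notation
and the measurement model. In section \ref{sec3}, we derive two-sided
bounds on the optimal factor and find it for two outcomes. Section
\ref{sec4} gives its exact value for many outcomes, together with
examples that mark the limits of (\ref{law}). Section \ref{sec5}
contains conclusions and open questions.

\section{Preliminaries}\label{sec2}

All Hilbert spaces are finite-dimensional. By $\|\cdot\|$ and
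$\|\cdot\|_{2}$, we mean the operator norm and the Hilbert--Schmidt
norm. A number added to an operator stands for a multiple of the
identity. We freely use the following facts \cite{bhatia}. For
$0\leq p\leq1$, the function $x^{p}$ is operator monotone and operator
concave. The function $1/x$ is operator convex and reverses the
operator order. The function $\sM\mapsto\tr f(\sM)$ is increasing or
concave whenever $f$ is so.

Let $\pim_{1},\ldots,\pim_{m}$ be the spectral projectors of an
observable, where $m\geq2$. Their ranges $\hh_{j}$ may have arbitrary
dimensions. The L\"{u}ders channel is written as
\begin{equation}
\Phi(\bro)=\sum\nolimits_{j}\pim_{j}\bro\,\pim_{j}
\, . \label{lud}
\end{equation}
Its invariant states are the block-diagonal ones, and they form the set
$\clj$ of incoherent states. We recall the pinching inequality
$\bro\leq m\,\Phi(\bro)$.

The Tsallis $\alpha$-divergence of two states is
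$[\tr(\bro^{\alpha}\bdl^{1-\alpha})-1]/(\alpha-1)$, with the usual
condition on supports for $\alpha>1$. The coherence
$\alpha$-quantifier is its minimum over $\bdl\in\clj$ \cite{rast18}.
This minimum and its modified version are equal to \cite{li18,xsf20}
\begin{equation}
\rmc_{\alpha}(\bro)=\frac{N_{\alpha}(\bro)^{\alpha}-1}{\alpha-1}
\ , \qquad
\wrc_{\alpha}(\bro)=\frac{N_{\alpha}(\bro)-1}{\alpha-1}
\ , \qquad
N_{\alpha}(\bro):=\tr\bigl[\Phi(\bro^{\alpha})^{1/\alpha}\bigr]
\, . \label{quant}
\end{equation}
In theorem 1 of \cite{rast18}, the trace over each block is taken
before the power $1/\alpha$. That expression agrees with (\ref{quant})
for rank-one projectors. As was noted in \cite{li18}, the form
(\ref{quant}) is required under degeneracy. In the limit
$\alpha\to1$, both quantifiers give the relative entropy of coherence
$\rmc_{1}(\bro)=\wrc_{1}(\bro)
=\tr(\bro\ln\bro)-\tr[\Phi(\bro)\ln\Phi(\bro)]$.

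Let the Kraus operators $\sK_{i}$ of a channel map block-diagonal
operators to block-diagonal ones. Put
$q_{i}=\tr(\sK_{i}\bro\sK_{i}^{\dagger})$ and
$\bro_{i}=q_{i}^{-1}\sK_{i}\bro\sK_{i}^{\dagger}$. For
$\alpha\in(0;2]$, the quantifier $\wrc_{\alpha}$ is convex and
satisfies \cite{xsf20}
\begin{equation}
\sum\nolimits_{i}q_{i}\,\wrc_{\alpha}(\bro_{i})\leq\wrc_{\alpha}(\bro)
\, . \label{strong}
\end{equation}

We now describe the measurement. The interaction with an apparatus
takes $|\psi\rangle$ to
$\sum_{j}\pim_{j}|\psi\rangle\otimes|\phi_{j}\rangle$, where the
pointer states $|\phi_{j}\rangle$ are unit vectors. The system then
undergoes the channel
\begin{equation}
\Lambda(\bro)=\sum\nolimits_{jk}\Gamma_{jk}\,\pim_{j}\bro\,\pim_{k}
\, , \qquad
\Gamma_{jk}=\langle\phi_{k}|\phi_{j}\rangle
\, . \label{chan}
\end{equation}
This channel has block-diagonal Kraus operators, and it reduces to
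(\ref{lud}) for orthogonal pointer states. Two numbers will
characterize the apparatus, namely
\begin{equation}
\gamma:=\max_{j\neq k}|\Gamma_{jk}|
\, , \qquad
\kappa:=\max_{j}\kappa_{j}
\, . \label{gamkap}
\end{equation}
Here, $\kappa_{j}$ is the squared norm of the projection of
$|\phi_{j}\rangle$ onto the span of the other pointer states. It is the
least probability of failing to recognize $|\phi_{j}\rangle$ with a
test that never responds to the others. We have
$\gamma^{2}\leq\kappa\leq1$, and $\kappa=\gamma^{2}$ for $m=2$.
Further, $\kappa<1$ exactly when the pointer states are linearly
independent, which is the condition for their unambiguous
discrimination \cite{chefles98}.

The contraction coefficients $\eta_{\alpha}$ and $\weta_{\alpha}$ are
the smallest numbers such that, for all states,
\begin{equation}
\rmc_{\alpha}\bigl(\Lambda(\bro)\bigr)\leq\eta_{\alpha}\,\rmc_{\alpha}(\bro)
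\, , \qquad
\wrc_{\alpha}\bigl(\Lambda(\bro)\bigr)\leq\weta_{\alpha}\,\wrc_{\alpha}(\bro)
\, . \label{etadef}
\end{equation}
By (\ref{quant}), we have $\rmc_{\alpha}=h(\wrc_{\alpha})$ with
$h(x)=\{[1+(\alpha-1)x]^{\alpha}-1\}/(\alpha-1)$. This function is
increasing and convex, with $h(0)=0$ and $h^{\prime}(0)=\alpha$.
Together with monotonicity, this gives
$\eta_{\alpha}\leq\weta_{\alpha}\leq1$. If $t$ is the least eigenvalue
of $\Gamma$, then $\Lambda=t\,\Phi+(1-t)\Lambda^{\prime}$ for some
channel $\Lambda^{\prime}$ of the form (\ref{chan}). So convexity
yields the estimate $\weta_{\alpha}\leq1-t$. Since $1-t\geq\gamma$,
this estimate is at best linear in the overlap.

The quantifiers are continuous in the state. In proving upper bounds,
we may therefore assume $\bro>0$. We write
\begin{equation}
\bsg:=\Phi(\bro)
\, , \qquad
\sX:=\bro-\bsg
\, , \qquad
\sR_{\bom}:=(\bom+r)^{-1}
\, , \qquad
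\sR:=\sR_{\bsg}
\, , \label{notat}
\end{equation}
where $r>0$. With $c=|\sin\pi\alpha|/\pi$, one has
\begin{equation}
x^{\alpha}=c\int_{0}^{\infty}\!r^{\alpha}\Bigl(\frac{1}{r}-\frac{1}{x+r}\Bigr)\dd r
\quad(0<\alpha<1)
\, , \qquad
x^{\alpha}=c\int_{0}^{\infty}\!r^{\alpha}\Bigl(\frac{1}{x+r}-\frac{1}{r}+\frac{x}{r^{2}}\Bigr)\dd r
\quad(1<\alpha<2)
\, . \label{intrep}
\end{equation}
For $\bom>0$ with $\Phi(\bom)=\bsg$, we put
$\Delta(\bom):=\Phi(\bom^{\alpha})-\bsg^{\alpha}$. Expanding the
resolvent twice and using $\Phi(\bom-\bsg)=0$, we get for $1<\alpha<2$
\begin{equation}
\Delta(\bom)=c\int_{0}^{\infty}\!r^{\alpha}\bigl[\Phi(\sR_{\bom})-\sR\bigr]\dd r
=c\int_{0}^{\infty}\!r^{\alpha}\,
\Phi\bigl(\sR(\bom-\bsg)\sR_{\bom}(\bom-\bsg)\sR\bigr)\dd r\geq0
\, . \label{delint}
\end{equation}

\section{Contraction of $\alpha$-quantifiers in the L\"{u}ders-type measurements}\label{sec3}

In this section, we compare the channel (\ref{chan}), block by block,
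with a two-outcome measurement. Fix $j$. With respect to
$\hh_{j}\oplus\hh_{j}^{\perp}$, we write
\begin{equation}
\bro=
\begin{pmatrix}
\sA & \sB \\
\sB^{\dagger} & \sF
\end{pmatrix}
, \qquad
\bro_{j}(s):=
\begin{pmatrix}
\sA & s\sB \\
s\sB^{\dagger} & \sF
\end{pmatrix}
. \label{blocks}
\end{equation}
The unitary $2\pim_{j}-1$ turns $\bro_{j}(s)$ into $\bro_{j}(-s)$. By
convexity, $\bro_{j}(s)>0$ for all $s\in[-1;1]$.

\begin{lem}\label{lem1}
For all $r>0$, we have
\begin{equation}
\pim_{j}\sR_{\Lambda(\bro)}\pim_{j}\leq
\pim_{j}\sR_{\bro_{j}(\sqrt{\kappa})}\pim_{j}\leq
(1-\kappa)\,\pim_{j}\sR\,\pim_{j}+\kappa\,\pim_{j}\sR_{\bro}\pim_{j}
\, . \label{rescomp}
\end{equation}
\end{lem}

{\bf Proof.} The blocks of $\Lambda(\bro)$ are $\sA$,
$\sB\sD^{\dagger}$, $\sD\sB^{\dagger}$ and $\sF^{\prime}=\Lambda(\sF)$,
where $\sD=\sum_{k\neq j}\Gamma_{kj}\pim_{k}$. Each vector
$|\varphi\rangle$ in the span of the $|\phi_{k}\rangle$ with $k\neq j$
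obeys
$|\langle\phi_{j}|\varphi\rangle|^{2}\leq\kappa\,\langle\varphi|\varphi\rangle$.
This means that the matrix with entries
$\kappa\,\Gamma_{kl}-\Gamma_{kj}\Gamma_{lj}^{*}$, where $k,l\neq j$, is
positive semidefinite. Blockwise multiplication by such a matrix
preserves positivity. Applying it to $\sF+r$, we get
\begin{equation}
\sD(\sF+r)\sD^{\dagger}\leq\kappa\,(\sF^{\prime}+r)
\, . \label{schur}
\end{equation}
Thus the norm of $(\sF^{\prime}+r)^{-1/2}\sD(\sF+r)^{1/2}$ is at most
$\sqrt{\kappa}$. The same is true of its adjoint, whence
$\sD^{\dagger}(\sF^{\prime}+r)^{-1}\sD\leq\kappa\,(\sF+r)^{-1}$. Put
$\sM=\sB(\sF+r)^{-1}\sB^{\dagger}$. The formula for the inverse of a
block matrix now gives
\begin{equation}
\pim_{j}\sR_{\Lambda(\bro)}\pim_{j}
=\bigl(\sA+r-\sB\sD^{\dagger}(\sF^{\prime}+r)^{-1}\sD\sB^{\dagger}\bigr)^{-1}
\leq(\sA+r-\kappa\,\sM)^{-1}
=\pim_{j}\sR_{\bro_{j}(\sqrt{\kappa})}\pim_{j}
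\, . \nonumber
\end{equation}
The second inequality in (\ref{rescomp}) is the convexity of
$(\sA+r-\kappa\,\sM)^{-1}$ in $\kappa\in[0;1]$. $\blacksquare$

For $\alpha<1$, the outer function $x^{1/\alpha}$ in (\ref{quant}) is
convex, and an operator inequality alone does not suffice. We use the
method of Pick functions, which is due to Epstein \cite{epstein73} and
was adapted to positive maps in \cite{hiai13}. The additional point
here is the symmetry under $s\mapsto-s$.

\begin{lem}\label{lem2}
Let $0<\alpha<1$, and let
$n_{j}(s):=\tr\bigl[(\pim_{j}\bro_{j}(s)^{\alpha}\pim_{j})^{1/\alpha}\bigr]$.
For all $s\in[0;1]$, we have
\begin{equation}
n_{j}(0)-n_{j}(s)\leq s^{2}\bigl[n_{j}(0)-n_{j}(1)\bigr]
\, . \label{pick}
\end{equation}
\end{lem}

{\bf Proof.} All powers are taken on the principal branch, and the
compression by $\pim_{j}$ is regarded as an operator on $\hh_{j}$. The
function $n_{j}$ is even. It is holomorphic in a convex complex
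neighborhood of $[-1;1]$.

For $\mathrm{Im}\,z>0$, the operator
$\sM=z\,\bro_{j}(0)+\bro-\bro_{j}(0)$ has a positive definite imaginary
part. Then $(\sM+r)^{-1}$ has a negative definite imaginary part, and
(\ref{intrep}) gives $\mathrm{Im}\,\sM^{\alpha}>0$. The same argument
for $-\sM$ gives
$\mathrm{Im}\,(e^{-\mathrm{i}\pi\alpha}\sM^{\alpha})<0$. So the
numerical range of $\sM^{\alpha}$ lies in the open sector of arguments
between $0$ and $\pi\alpha$. This sector also contains the eigenvalues
of $\pim_{j}\sM^{\alpha}\pim_{j}$. Consequently,
\begin{equation}
f(z):=\tr\bigl[(\pim_{j}\sM^{\alpha}\pim_{j})^{1/\alpha}\bigr]
\nonumber
\end{equation}
is holomorphic in the upper half-plane and has a positive imaginary
part there.

By homogeneity, $f(z)=z\,n_{j}(1/z)$ near the half-line $z\geq1$. By
the identity theorem, this equality persists whenever $1/z$ lies in the
lower half of the neighborhood chosen above. Therefore $f$ continues
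analytically, with real values, through all real $z$ with $|z|\geq1$.
Since $n_{j}$ is even, we also have $f(z)=n_{j}(0)\,z+O(1/z)$ at
infinity. Nevanlinna's theorem \cite{bhatia} now provides a finite
positive measure $\mu$, with compact support in $(-1;1)$, such that
\begin{equation}
f(z)=n_{j}(0)\,z+\int\frac{\mathrm{d}\mu(x)}{x-z}
\ . \nonumber
\end{equation}
Setting $z=1/s$ and averaging over the sign of $s$, we obtain
\begin{equation}
n_{j}(0)-n_{j}(s)=s^{2}\int\frac{\mathrm{d}\mu(x)}{1-s^{2}x^{2}}
\ . \nonumber
\end{equation}
The integral increases with $s\in[0;1]$, which proves (\ref{pick}).
$\blacksquare$

For $1<\alpha\leq2$, we need a scaling identity. With
$\Delta=\Delta(\bro)\geq0$ and $0\leq\ell\leq1$, we define
\begin{equation}
\bze_{\ell}:=(\bsg^{\alpha}+\ell^{\alpha}\Delta)^{1/\alpha}
\, , \qquad
\Omega(\ell):=\tr(\bze_{\ell})-1
\, , \qquad
T(\ell):=\tr\bigl[\bsg^{\alpha}(\bsg^{1-\alpha}-\bze_{\ell}^{1-\alpha})\bigr]
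\, . \label{zetadef}
\end{equation}
Here $\Omega(1)=N_{\alpha}(\bro)-1$. Also $T(\ell)\geq0$, because
$x^{1/\alpha-1}$ reverses the operator order. Differentiation gives
$\ell\,\Omega^{\prime}(\ell)
=\tr[\bze_{\ell}^{1-\alpha}(\bze_{\ell}^{\alpha}-\bsg^{\alpha})]
=\Omega(\ell)+T(\ell)$. Hence, for $0<\lambda\leq1$,
\begin{equation}
\Omega(\lambda)=\lambda\,\Omega(1)-\lambda\int_{\lambda}^{1}\frac{T(\ell)}{\ell^{2}}\dd\ell
\leq\lambda\,\Omega(1)
\, . \label{scale}
\end{equation}
The last inequality also follows from the convexity theorem of Carlen
and Lieb \cite{cl08}. The explicit remainder will be essential in
section \ref{sec4}.

\begin{thm}\label{thm1}
Let $0<\alpha\leq2$ and $\beta=\max\{1,\alpha\}$. For any projectors
and any pointer states,
\begin{equation}
\gamma^{2/\beta}\leq\eta_{\alpha}\leq\weta_{\alpha}\leq\kappa^{1/\beta}
\, . \label{twoside}
\end{equation}
If $m=2$ or $\alpha=2$, then
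$\eta_{\alpha}=\weta_{\alpha}=\gamma^{2/\beta}$.
\end{thm}

{\bf Proof.} Let $\alpha<1$. The first inequality in (\ref{rescomp})
and the formula (\ref{intrep}) imply
$\pim_{j}\Lambda(\bro)^{\alpha}\pim_{j}\geq
\pim_{j}\bro_{j}(\sqrt{\kappa})^{\alpha}\pim_{j}$. Since
$\sum_{j}n_{j}(0)=1$ and $\sum_{j}n_{j}(1)=N_{\alpha}(\bro)$, lemma
\ref{lem2} gives
\begin{equation}
1-N_{\alpha}\bigl(\Lambda(\bro)\bigr)\leq
\sum\nolimits_{j}\bigl[n_{j}(0)-n_{j}(\sqrt{\kappa})\bigr]
\leq\kappa\,\bigl[1-N_{\alpha}(\bro)\bigr]
\, . \nonumber
\end{equation}
The case $\alpha=1$ follows by taking the limit.

Let $1<\alpha<2$. Combining (\ref{rescomp}) with (\ref{delint}), we get
$\Delta(\Lambda(\bro))\leq\kappa\,\Delta$. By (\ref{scale}),
\begin{equation}
N_{\alpha}\bigl(\Lambda(\bro)\bigr)-1\leq\Omega(\kappa^{1/\alpha})
\leq\kappa^{1/\alpha}\bigl[N_{\alpha}(\bro)-1\bigr]
\, . \nonumber
\end{equation}
For $\alpha=2$, we have directly
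$\Delta(\Lambda(\bro))=\sum_{j\neq k}|\Gamma_{jk}|^{2}\,
\pim_{j}\bro\,\pim_{k}\bro\,\pim_{j}\leq\gamma^{2}\Delta$. The same step
then yields $\weta_{2}\leq\gamma\leq\sqrt{\kappa}$.

For the lower bound, let $\gamma>0$. Choose $j\neq k$ with
$|\Gamma_{jk}|=\gamma$ and unit vectors $|e_{j}\rangle\in\hh_{j}$,
$|e_{k}\rangle\in\hh_{k}$. The input is the pure state
$\sqrt{\epsilon}\,|e_{j}\rangle+\sqrt{1-\epsilon}\,|e_{k}\rangle$ with
$\epsilon\to0$. Both input and output are $2\times2$ matrices $\bom$
with diagonal $(\epsilon,1-\epsilon)$ and off-diagonal modulus
$s\sqrt{\epsilon(1-\epsilon)}$, where $s=1$ and $s=\gamma$,
respectively. The smaller eigenvalue of $\bom$ is
$x=(1-s^{2})\epsilon+O(\epsilon^{2})$. The weight of $|e_{j}\rangle$ in
the leading eigenvector is
$v=(\epsilon-x)/(1-2x)=s^{2}\epsilon+O(\epsilon^{2})$. Thus,
\begin{equation}
N_{\alpha}(\bom)=\bigl[v(1-x)^{\alpha}+(1-v)x^{\alpha}\bigr]^{1/\alpha}
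+\bigl[(1-v)(1-x)^{\alpha}+vx^{\alpha}\bigr]^{1/\alpha}
. \nonumber
\end{equation}
To leading order in $\epsilon$, we find
\begin{equation}
\wrc_{\alpha}(\bom)\sim
\begin{cases}
s^{2}\epsilon/[\alpha(1-\alpha)]\, , & 0<\alpha<1\, , \\
s^{2}\epsilon\ln(1/\epsilon)\, , & \alpha=1\, , \\
(s^{2}\epsilon)^{1/\alpha}/(\alpha-1)\, , & 1<\alpha\leq2\, .
\end{cases}
\label{pole}
\end{equation}
The middle line is obtained from the difference of the binary entropies
of $\epsilon$ and $x$. As
$\rmc_{\alpha}(\bom)\sim\alpha\,\wrc_{\alpha}(\bom)$, the ratio of
output to input tends to $\gamma^{2/\beta}$ for both quantifiers. It
remains to recall that $\kappa=\gamma^{2}$ for $m=2$. $\blacksquare$

Take, for instance, the two pointer states
$(\cos\theta,\pm\sin\theta)$, whose unambiguous discrimination was
analyzed in \cite{rast18}. Every input loses at least the fraction
$1-|\cos2\theta|^{2/\beta}$ of its $\alpha$-coherence, and this
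fraction is the best possible. Replacing $\pim_{j}$ with
$\pim_{j}\otimes\openone$ changes neither $\gamma$ nor $\kappa$. So the
statement also covers a system entangled with a reference. The upper
bounds apply to rank-one POVMs as well, when they are represented by a
basis in the extended space as in \cite{rast18}.

At $\alpha=1$, theorem 1.1 of \cite{gg26} gives in our setting
$\eta_{1}\leq[1+c_{0}(1-\gamma^{2})/(1+\ln m)]^{-1}$ with
$c_{0}=(1-\ln2)/4$. That bound is useful even for linearly dependent
pointer states, where (\ref{twoside}) gives only $\eta_{1}\leq1$. On
the other hand, it does not vanish as the measurement becomes ideal,
whereas $\kappa$ does.

The selective inequality (\ref{strong}) is strengthened as well. Let
$\Lambda$ act $n$ times. After each action, we allow any selective
operation of the kind entering (\ref{strong}), chosen in view of the
previous outcomes. Applying (\ref{etadef}) and (\ref{strong}) in turn,
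we see that the final states $\bro_{i}$ and their probabilities $q_{i}$
obey
\begin{equation}
\sum\nolimits_{i}q_{i}\,\wrc_{\alpha}(\bro_{i})\leq
\weta_{\alpha}^{\,n}\;\wrc_{\alpha}(\bro)\leq
\kappa^{n/\beta}\,\wrc_{\alpha}(\bro)
\, . \label{adapt}
\end{equation}
The channel $\Lambda^{n}$ has the largest overlap $\gamma^{n}$. Whenever
$\weta_{\alpha}=\gamma^{2/\beta}$, the first factor in (\ref{adapt}) is
therefore optimal, and it is approached without any intermediate
operations.

\section{On exact coefficients for an arbitrary number of outcomes}\label{sec4}

For $m\geq3$, the two sides of (\ref{twoside}) generally differ. In
this section, we show that the lower one is exact when $1<\alpha<2$ and
the overlaps are small enough. The obstacle is the coherence within the
block $\sF$ of (\ref{blocks}), which affects $\Delta$ through terms of
third and higher order in $\sX$. We will show that the integral in
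(\ref{scale}) outweighs these terms.

Let $1<\alpha<2$ and $\gamma>0$. By $c_{1},c_{2},\ldots$, we denote
positive constants that depend only on $\alpha$. Choose an eigenbasis
$\{|i\rangle\}$ of $\bsg$, with eigenvalues $p_{i}$, such that each
vector lies in one of the subspaces $\hh_{j}$. Both competing
contributions will be compared with the quantity
\begin{equation}
\cle:=\sum\nolimits_{ii^{\prime}}\frac{|\sX_{ii^{\prime}}|^{2}}{p_{i}+p_{i^{\prime}}}
\ . \label{edef}
\end{equation}

\begin{lem}\label{lem3}
For all $\ell\in[1/2;1]$, we have $T(\ell)\geq c_{1}\,\cle/m$.
\end{lem}

{\bf Proof.} The integral representation of $x^{1/\alpha-1}$ gives
\begin{equation}
T(\ell)=c_{2}\int_{0}^{\infty}t^{1/\alpha-1}\,
\tr\Bigl\{\bsg^{\alpha}\bigl[(\bsg^{\alpha}+t)^{-1}
-(\bsg^{\alpha}+t+\ell^{\alpha}\Delta)^{-1}\bigr]\Bigr\}\dd t
\, . \label{tint}
\end{equation}
Let $\Delta_{t}$ be the part of the integral (\ref{delint}) for
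$\Delta(\bro)$ that comes from $r\leq t^{1/\alpha}$. Then
$0\leq\Delta_{t}\leq\Delta$. From $\sR_{\bro}\leq1/r$, we also get
$\Delta_{t}\leq ct/\alpha\leq t$. Since $1-1/(1+x)\geq x/2$ on $[0;1]$,
the square bracket in (\ref{tint}) is not less than
\begin{equation}
\frac{\ell^{\alpha}}{2}\,(\bsg^{\alpha}+t)^{-1}\Delta_{t}\,(\bsg^{\alpha}+t)^{-1}
. \nonumber
\end{equation}
The pinching inequality implies $\sR_{\bro}\geq\sR/m$. For
$t\geq p_{i}^{\alpha}$, the second form in (\ref{delint}) then yields
\begin{equation}
\langle i|\Delta_{t}|i\rangle\geq
\frac{c}{m}\sum_{i^{\prime}}\int_{0}^{p_{i}}
\frac{r^{\alpha}\,|\sX_{ii^{\prime}}|^{2}\dd r}{(p_{i}+r)^{2}(p_{i^{\prime}}+r)}
\geq\frac{c\,p_{i}^{\alpha-1}}{4(\alpha+1)\,m}\sum_{i^{\prime}}
\frac{|\sX_{ii^{\prime}}|^{2}}{p_{i}+p_{i^{\prime}}}
\ . \nonumber
\end{equation}
Finally,
$\int_{p^{\alpha}}^{\infty}t^{1/\alpha-1}p^{\alpha}(p^{\alpha}+t)^{-2}\dd t
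=c_{3}\,p^{1-\alpha}$. The powers of $p_{i}$ cancel, and summation over
$i$ completes the proof. $\blacksquare$

To estimate the terms of higher order, we set
\begin{equation}
\lambda:=\gamma^{2/\alpha}
\, , \qquad
\bze:=\bze_{\lambda}
\, , \qquad\text{so that}\qquad
\bze^{\alpha}=(1-\gamma^{2})\,\bsg^{\alpha}+\gamma^{2}\,\Phi(\bro^{\alpha})
\, . \label{zeta}
\end{equation}
We also fix the exponents
\begin{equation}
\delta:=\frac{(\alpha-1)(2-\alpha)}{4}
\ , \qquad
b_{\pm}:=\alpha-1\pm\delta
\, , \qquad
\vartheta(b):=\max\Bigl\{0,\frac{2b-1}{\alpha-1}\Bigr\}
\, , \qquad
\nu:=2-\frac{2}{\alpha}-\vartheta(b_{+})
\, . \label{expon}
\end{equation}
The numbers $\delta$ and $b_{\pm}$ lie in $(0;\alpha/2)$. We have
$0<\nu<1$, since positivity of $\nu$ amounts to $2\delta<2/\alpha-1$,
that is, to $\alpha(\alpha-1)<2$. A Hermitian operator will be called a
damping of $\sX$ if it has the form
$\sum_{j\neq k}y_{jk}\,\pim_{j}\sX\,\pim_{k}$ with all
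$|y_{jk}|\leq1$.

\begin{lem}\label{lem4}
Let $\sY$ and $\bta-\bsg$ be dampings of $\sX$, and let
$\bta\geq\bsg/2$. Then the integral
\begin{equation}
I(\bta,\sY):=\int_{0}^{\infty}r^{\alpha}\,
\tr\bigl[\bze^{1-\alpha}\,\sR\sY(\sR-\sR_{\bta})\sY\sR\bigr]\dd r
\label{idef}
\end{equation}
satisfies
$|I(\bta,\sY)|\leq c_{4}\,m\,\gamma^{-\vartheta(b_{+})}\,\cle$.
\end{lem}

{\bf Proof.} The idea, familiar from square-function estimates, is to
write the integrand as a product of one bounded factor and two
square-integrable ones. We proceed in four steps.

(i) From $\bsg^{\alpha}\leq\bze^{\alpha}$, we get
\begin{equation}
\|\bsg^{b}\bze^{-b}\|\leq1
\qquad(0\leq b\leq\alpha/2)
\, . \label{heinz}
\end{equation}
For $b=1/2$ and $b=\alpha/2$, consider the factorization
\begin{equation}
\bsg^{b-1}\pim_{j}\bro\,\pim_{k}\bze^{-b}=
\bigl(\bsg^{b-1}\pim_{j}\bro^{1-b}\bigr)\bigl(\bro^{b}\,\pim_{k}\bze^{-b}\bigr)
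\, . \nonumber
\end{equation}
The first factor has norm at most $1$, because
$\Phi(\bro^{2-2b})\leq\bsg^{2-2b}$ by operator concavity. The second
has norm at most $1$ for $b=1/2$, because $\Phi(\bro)\leq\bze$. For
$b=\alpha/2$, its norm is at most $1/\gamma$ by (\ref{zeta}). The norm
of an $m\times m$ block matrix is at most $m$ times the largest norm of
its blocks. Applying the three-lines theorem in the variable $b$, we
obtain
\begin{equation}
\|\bsg^{b-1}\sY\bze^{-b}\|\leq m\,\gamma^{-\vartheta(b)}
\qquad(1/2\leq b\leq\alpha/2)
\, . \label{three}
\end{equation}
The same factorization with $b=1/2$ and $\bsg$ in place of $\bze$ shows
that $\sG:=\bsg^{-1/2}\sY\bsg^{-1/2}$ obeys $\|\sG\|\leq m$.

(ii) Put $u=\bsg/r$ and $w=\bze/r$. These two operators need not
commute. For $0\leq b\leq\alpha/2$, we claim that
\begin{equation}
\sO_{b}:=\Bigl(\frac{u}{1+u}\Bigr)^{(\alpha-1)/2}\sG\,\frac{u^{1/2}}{1+u}\,w^{-b}
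\qquad\text{obeys}\qquad
\|\sO_{b}\|\leq2m\,\gamma^{-\vartheta(b)}
\, . \label{obound}
\end{equation}
For $b\leq1/2$, this follows from (\ref{heinz}) and
$u^{1/2-b}/(1+u)\leq1$. For $b>1/2$, we use the identity
\begin{equation}
\sG\,\frac{u^{1/2}}{1+u}\,w^{-b}=
u^{1/2-b}\bigl(\bsg^{b-1}\sY\bze^{-b}\bigr)
-\sG\,\frac{u^{3/2-b}}{1+u}\,\bigl(\bsg^{b}\bze^{-b}\bigr)
\, . \nonumber
\end{equation}
The last term has norm at most $m$. In the first term, we apply
(\ref{three}). The unbounded factor $u^{1/2-b}$ is absorbed by the left
factor of $\sO_{b}$, since $b-1/2\leq(\alpha-1)/2$. This proves
(\ref{obound}).

(iii) Let $\chi(x):=(x^{\delta}+x^{-\delta})^{-1}$ and
$\sV_{r}:=r\,\chi(w)\,\sR\sY\sR^{1/2}$. Define $\sH$ by
$\sH_{ii^{\prime}}=\sY_{ii^{\prime}}/(\sqrt{p_{i}}+\sqrt{p_{i^{\prime}}})$.
Then $\sY=\bsg^{1/2}\sH+\sH\bsg^{1/2}$ and $\|\sH\|_{2}^{2}\leq\cle$.
We have
\begin{align}
\sV_{r}&=\chi(w)\,\frac{u^{1/2}}{1+u}\,\sH\,\frac{1}{(1+u)^{1/2}}
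+\chi(w)\,\frac{1}{1+u}\,\sH\,\Bigl(\frac{u}{1+u}\Bigr)^{1/2} ,
\nonumber\\
\chi(w)\,\frac{1}{1+u}&=\chi(w)-
\bigl[\chi(w)\,w^{\delta}\bigr]\bigl[w^{-\delta}u^{\delta}\bigr]\frac{u^{1-\delta}}{1+u}
\ . \nonumber
\end{align}
Both square brackets have norm at most $1$, the second one by
(\ref{heinz}). Therefore,
\begin{equation}
\|\sV_{r}\|_{2}\leq
\Bigl\|\frac{u^{1/2}}{1+u}\,\sH\Bigr\|_{2}+\|\chi(w)\,\sH\|_{2}
+\Bigl\|\frac{u^{1-\delta}}{1+u}\,\sH\Bigr\|_{2}
\, . \nonumber
\end{equation}
For any $\bom>0$ and real function $f$, the spectral theorem gives
$\int_{0}^{\infty}\|f(\bom/r)\sH\|_{2}^{2}\dd r/r
=\|\sH\|_{2}^{2}\int_{0}^{\infty}f(x)^{2}\dd x/x$. The last integral is
finite for each of the three functions above. Hence,
\begin{equation}
\int_{0}^{\infty}\|\sV_{r}\|_{2}^{2}\,\frac{\mathrm{d}r}{r}\leq c_{5}\,\cle
\, . \label{vbound}
\end{equation}

(iv) Put $g_{r}(x):=x^{1-\alpha/2}(x+r)^{(\alpha-1)/2}$ and
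$\sU_{r}:=\sO_{b_{+}}+\sO_{b_{-}}$. Since
$w^{1-\alpha}=(w^{-b_{+}}+w^{-b_{-}})\,\chi(w)$, the Hermitian operator
$\sZ_{r}:=r^{\alpha}\,\sY\sR\,\bze^{1-\alpha}\sR\sY$ factorizes as
\begin{equation}
\sZ_{r}=r^{-1/2}\,g_{r}(\bsg)\,\sU_{r}\sV_{r}\,\sR^{-1/2}
\, . \label{zfact}
\end{equation}
The integrand in (\ref{idef}) equals $\tr[\sZ_{r}(\sR-\sR_{\bta})]$.
With $\sE:=\bta^{1/2}-\bsg^{1/2}$, we have
\begin{equation}
\bta-\bsg=\bsg^{1/2}\sE+\sE\,\bta^{1/2}
\, , \qquad
\sR-\sR_{\bta}=\sR\,\bsg^{1/2}\sE\,\sR_{\bta}+\sR\,\sE\,\bta^{1/2}\sR_{\bta}
\, . \label{sylv}
\end{equation}
Up to complex conjugation, both resulting traces have the form
$\tr[\sZ_{r}\sR_{\bom}\bom^{1/2}\sE\,\sR_{\bom^{\prime}}]$, where
$\bom,\bom^{\prime}\in\{\bsg,\bta\}$. From $\bsg\leq2\bom$, we get
$\|\sR^{-1/2}\sR_{\bom}\bom^{1/2}\|\leq\sqrt{2}$. By (\ref{zfact}), the
modulus of each trace is at most
\begin{equation}
\sqrt{2}\;\|\sU_{r}\|\;r^{-1/2}\|\sV_{r}\|_{2}\;
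\|\sE\,\sR_{\bom^{\prime}}\,g_{r}(\bsg)\|_{2}
\, . \label{holder}
\end{equation}
The function $g_{r}^{2}$ maps the upper half-plane into itself, so it
is operator monotone. Thus
$g_{r}(\bsg)^{2}\leq g_{r}(2\bom^{\prime})^{2}\leq2\,g_{r}(\bom^{\prime})^{2}$.
As $\int_{0}^{\infty}g_{r}(x)^{2}(x+r)^{-2}\dd r=1/(2-\alpha)$ for all
$x>0$, we obtain
\begin{equation}
\int_{0}^{\infty}\|\sE\,\sR_{\bom^{\prime}}\,g_{r}(\bsg)\|_{2}^{2}\dd r
\leq\frac{2}{2-\alpha}\,\|\sE\|_{2}^{2}
\, . \label{ebound}
\end{equation}

It remains to estimate $\sE$. Let $\mathcal{L}_{\bom}$ and
$\mathcal{R}_{\bom}$ denote left and right multiplication by $\bom$,
regarded as positive operators on the Hilbert--Schmidt space. Left and
right multiplications commute, and so
\begin{equation}
\bigl(\mathcal{L}_{\bsg}^{1/2}+\mathcal{R}_{\bta}^{1/2}\bigr)^{2}
\geq\mathcal{L}_{\bsg}+\mathcal{R}_{\bta}
\geq\tfrac{1}{2}\,(\mathcal{L}_{\bsg}+\mathcal{R}_{\bsg})
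\, . \nonumber
\end{equation}
Inverting this inequality and using the first relation in (\ref{sylv}),
we find
$\|\sE\|_{2}^{2}\leq2\sum_{ii^{\prime}}
|(\bta-\bsg)_{ii^{\prime}}|^{2}/(p_{i}+p_{i^{\prime}})\leq2\,\cle$. We
now integrate (\ref{holder}) over $r$ by the Cauchy--Schwarz
inequality. The claim follows from (\ref{obound}), (\ref{vbound}) and
(\ref{ebound}). $\blacksquare$

\begin{thm}\label{thm2}
For each $\alpha\in(1;2)$, there is a constant $a_{\alpha}\in(0;1]$
with the following property. For any number $m$ of outcomes and any
ranks of the projectors,
\begin{equation}
\gamma\leq\bigl(a_{\alpha}/m^{2}\bigr)^{1/\nu}
\qquad\text{implies}\qquad
\eta_{\alpha}=\weta_{\alpha}=\gamma^{2/\alpha}
\, , \label{exact}
\end{equation}
where $\nu$ depends only on $\alpha$ and is given by (\ref{expon}).
\end{thm}

{\bf Proof.} The case $\gamma=0$ is trivial. By theorem \ref{thm1}, we
only need to show that $\weta_{\alpha}\leq\lambda$. The assumption
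implies $\gamma\leq\gamma^{\nu}\leq1/m^{2}$, whence $m\gamma\leq1/2$
and $\lambda\leq1/2$. The operator $\sY=(\Lambda(\bro)-\bsg)/\gamma$ is
a damping of $\sX$. Since $\|\sG\|\leq m$, we have
$\Lambda(\bro)\geq\bsg/2$.

Introduce the quadratic form
\begin{equation}
Q(\sY):=\int_{0}^{\infty}r^{\alpha}\,
\tr\bigl[\bze^{1-\alpha}\,\sR\sY\sR\sY\sR\bigr]\dd r
\, . \nonumber
\end{equation}
The operators $\bze$ and $\sR$ are block-diagonal. So $Q(\sY)$ is a sum
over $j\neq k$ of non-negative terms multiplied by $|y_{jk}|^{2}$, and
$Q(\sY)\leq Q(\sX)$. For the output, the formula (\ref{delint}) gives
\begin{equation}
\tr\bigl[\bze^{1-\alpha}\Delta(\Lambda(\bro))\bigr]
=c\,\gamma^{2}\bigl[Q(\sY)-I(\Lambda(\bro),\sY)\bigr]
\, . \label{outp}
\end{equation}
For the input, we take $\bta=(\bsg+\bro)/2$. Operator convexity of the
inverse yields $\sR_{\bro}\geq\sR-2(\sR-\sR_{\bta})$, so that
\begin{equation}
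\tr\bigl[\bze^{1-\alpha}\Delta\bigr]\geq c\,\bigl[Q(\sX)-2I(\bta,\sX)\bigr]
\, . \label{inp}
\end{equation}
Lemma \ref{lem4} applies to both integrals $I$. The concave function
$\sM\mapsto\tr(\sM^{1/\alpha})$ lies below its tangent at
$\bze^{\alpha}=\bsg^{\alpha}+\gamma^{2}\Delta$. Using (\ref{outp}) and
(\ref{inp}), we get
\begin{equation}
N_{\alpha}\bigl(\Lambda(\bro)\bigr)-1\leq\Omega(\lambda)+
\frac{1}{\alpha}\,\tr\Bigl\{\bze^{1-\alpha}\bigl[\Delta(\Lambda(\bro))-\gamma^{2}\Delta\bigr]\Bigr\}
\leq\Omega(\lambda)+c_{6}\,m\,\gamma^{2-\vartheta(b_{+})}\,\cle
\, . \nonumber
\end{equation}
On the other hand, (\ref{scale}) and lemma \ref{lem3} give
$\Omega(\lambda)\leq\lambda\,\Omega(1)-\lambda\,c_{1}\cle/m$. Since
$\gamma^{2-\vartheta(b_{+})}=\lambda\,\gamma^{\nu}$, we arrive at
\begin{equation}
N_{\alpha}\bigl(\Lambda(\bro)\bigr)-1\leq
\lambda\bigl[N_{\alpha}(\bro)-1\bigr]
-\lambda\,\cle\Bigl(\frac{c_{1}}{m}-c_{6}\,m\,\gamma^{\nu}\Bigr)
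. \nonumber
\end{equation}
The choice $a_{\alpha}=\min\{1,c_{1}/c_{6}\}$ makes the last bracket
non-negative. $\blacksquare$

Both the condition $\alpha>1$ and the dependence of the threshold on
$m$ are necessary. This is seen already for equiangular pointer states.

\begin{thm}\label{thm3}
Let $m\geq3$, and let $\Gamma_{jk}=\gamma\in(0;1)$ for all $j\neq k$.
If $0<\alpha\leq1$, then $\eta_{\alpha}>\gamma^{2}$. If $1<\alpha<2$,
then
\begin{equation}
\frac{\gamma M-1}{M-1}\leq\eta_{\alpha}\leq\gamma
\, , \qquad
M:=(m-1)^{1-1/\alpha}
\, . \label{largem}
\end{equation}
\end{thm}

{\bf Proof.} Choose unit vectors $|e_{j}\rangle\in\hh_{j}$. On the span
of the first three, let $\bom_{y}$ have diagonal entries $1/3$ and
off-diagonal entries $y/3$. Then $\Lambda(\bom_{y})=\bom_{\gamma y}$.
All powers of $\bom_{y}$ have constant diagonal, so that
\begin{equation}
\rmc_{\alpha}(\bom_{y})=
\frac{(1+2y)^{\alpha}+2(1-y)^{\alpha}-3}{3(\alpha-1)}
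=\alpha\,y^{2}\Bigl(1-\frac{2-\alpha}{3}\,y+O(y^{2})\Bigr)
. \nonumber
\end{equation}
The expansion holds for $\alpha=1$ as well. For small $y>0$, it gives
$\rmc_{\alpha}(\bom_{\gamma y})>\gamma^{2}\,\rmc_{\alpha}(\bom_{y})$.

For $\alpha>1$, the upper bound is the convexity estimate, since the
least eigenvalue of $\Gamma$ is $1-\gamma$. For the lower bound, we put
$|\psi\rangle=(m-1)^{-1/2}\sum_{j<m}|e_{j}\rangle$ and
$\bro=\epsilon\,|\psi\rangle\langle\psi|+(1-\epsilon)|e_{m}\rangle\langle e_{m}|$.
Then $N_{\alpha}(\bro)=1+\epsilon(M-1)$. The vector $|\psi\rangle$ is
an eigenvector of $\Lambda(\bro)$ with eigenvalue at least
$\gamma\epsilon$. Hence
$N_{\alpha}(\Lambda(\bro))\geq1+\epsilon(\gamma M-1)$, and we let
$\epsilon\to0$. $\blacksquare$

At $\gamma=2/M$, the lower bound in (\ref{largem}) exceeds $\gamma/2$.
For large $m$, this is greater than $\gamma^{2/\alpha}$. Thus the best
threshold in (\ref{exact}) lies between two inverse powers of $m$.

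As an example, consider continuous monitoring of an observable $\sZ$
with distinct eigenvalues $z_{j}$, described by the equation
$\dot{\bro}=-[\sZ,[\sZ,\bro]]$. At time $t$, we have
$\Gamma_{jk}=\exp[-t(z_{j}-z_{k})^{2}]$ and $\gamma=\exp(-td^{2})$,
where $d$ is the smallest gap in the spectrum. Each $\kappa_{j}$ is a
quadratic form in the $m-1$ overlaps $\Gamma_{kj}$, whose matrix is the
inverse Gram matrix of the other pointer states. The Gershgorin theorem
then gives $\kappa\leq(m-1)\gamma^{2}/[1-(m-2)\gamma]$ whenever
$(m-2)\gamma<1$. By theorem \ref{thm1}, the asymptotic decay rate is
\begin{equation}
\lim_{t\to\infty}\frac{-\ln\eta_{\alpha}}{t}=\frac{2d^{2}}{\max\{1,\alpha\}}
\label{rate}
\end{equation}
for every $\alpha\in(0;2]$. For $1<\alpha<2$, theorem \ref{thm2} says
more. The equality $\eta_{\alpha}=\exp(-2td^{2}/\alpha)$ holds exactly
after a time of order $d^{-2}\ln m$. In particular, the total spin
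component of two qubits considered in \cite{rast18} has eigenvalues
$2$, $0$ and $-2$. Here $\eta_{\alpha}=\exp(-8t/\alpha)$ from some
finite time on, whatever reference system is attached.

\section{Conclusions}\label{sec5}

We have examined how strongly the L\"{u}ders-type $\alpha$-quantifiers
of coherence decrease when the pointer states of an apparatus overlap.
Their monotonicity was sharpened to a contraction by the optimal factor
$\gamma^{2/\max\{1,\alpha\}}$. This factor is exact for two outcomes in
the whole range $0<\alpha\leq2$, and for any number of outcomes at
$\alpha=2$. For $1<\alpha<2$, it is exact for any number of outcomes
once the overlaps are inverse polynomially small. In general, the
factor is bounded through the failure probability of unambiguous
identification. The same bounds control the average coherence in
adaptive incoherent protocols, and they fix the asymptotic decay rate
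under continuous monitoring. They also show that the quantifiers differ
in kind, since this rate is the same for all $\alpha\leq1$ and falls as
$1/\alpha$ beyond that point.

Some questions are not settled here. For three or more outcomes, we
have given only bounds when $\alpha\leq1$, and also when $1<\alpha<2$
and the overlaps exceed the threshold. Theorem \ref{thm3} shows that
the simple power law cannot describe these cases in general. The
exponent $\nu$ in theorem \ref{thm2} has not been optimized, and the
true order of the threshold remains to be found.

\end{document}
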